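\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sphere}{\mathcal{S}^2}
\newcommand{\length}{\mathcal{Z}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\divg}{\operatorname{div}}

\begin{document}

\begin{abstract}
Wigman proved that the nodal length of a Gaussian spherical harmonic of degree
$n$ has variance $\frac{1}{32}\log n+O(1)$. We give a short, self-contained
proof. The main observation is that, to first order, the covariance between the
values and gradients at two distant points is a multiple of a plane rotation,
up to a fixed linear map. As a result the leading constant is determined by the
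mean of a single quartic form over the unit circle. The corresponding theorem
for linear statistics of bounded variation follows in a few lines.
\end{abstract}

\title[The variance of the nodal length]
{A short proof of the variance asymptotics for the nodal length of random
spherical harmonics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The nodal line of a Laplace eigenfunction on a surface is the set where it
vanishes. On a closed real analytic surface, the length of this line is
comparable to the square root of the eigenvalue, as conjectured by Yau and
proved by Donnelly and Fefferman~\cite{DF}. On the sphere the eigenspaces are
large, so one may draw an eigenfunction at random and ask how much the length
fluctuates.

\subsection{Random model}

The spherical harmonics of degree $n\ge1$ are the solutions of
$\Delta f+n(n+1)f=0$ on the unit sphere $\sphere$. Let
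$\psi_1,\ldots,\psi_{2n+1}$ be a real $L^2$-orthonormal basis of this space,
and put
\begin{equation*}
f=f_n=\sqrt{\frac{4\pi}{2n+1}}\sum_{j=1}^{2n+1}a_j\psi_j,
\end{equation*}
with independent standard Gaussian coefficients $a_j$. We write $\length(f_n)$
for the length of $f_n^{-1}(0)$.

\subsection{Some conventions}

Throughout,
\begin{equation*}
k=\sqrt{n(n+1)},\qquad m=n+\tfrac12,
\end{equation*}
and $\theta=d(x,y)$ is the spherical distance between $x,y\in\sphere$. The
constants implied by $O$ and $\ll$ are absolute. A vector of $\R^3$ is written
as $s=(s_0,s')\in\R\times\R^2$, and $\|R\|$ is the operator norm of a matrix
$R$. If $h$ is a polynomial, $h(R\nabla)$ denotes the differential operator
obtained by substituting $\nabla$ for $s$ in $h(Rs)$. When $h$ is homogeneous,
$h(R\nabla)h$ is a number.

\subsection{Nodal length and related subjects}

B\'erard~\cite{Berard} found that $\E[\length(f_n)]=\sqrt2\,\pi k$. For planar
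random waves, Berry~\cite{Berry} predicted that a cancellation makes the
variance only logarithmic in the energy. Wigman~\cite{W2} established this on
the sphere. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Wigman]
\label{thm:main}
As $n\to\infty$,
\begin{equation*}
\var(\length(f_n))=\frac1{32}\log n+O(1).
\end{equation*}
\end{theorem}

\subsection{Linear statistics}

For a bounded Borel function $\varphi$ on $\sphere$, let
$\length^\varphi(f_n)$ be the integral of $\varphi$ over the nodal line with
respect to arc length. The nodal line is invariant under $x\mapsto-x$, so it is
enough to consider even $\varphi$. The total variation $V(\varphi)$ is the
supremum of $\int\varphi\divg W$ over the smooth vector fields $W$ with
$|W|\le1$; for smooth $\varphi$ it equals $\int|\nabla\varphi|$. We also
recover the following result of~\cite{W2}.\footnote{In \cite{W2} a
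discontinuous $\varphi$ is restricted to the nodal line by averaging its two
traces. This gives the same random variable: by \eqref{eq:KR}, the null set of
non-Lebesgue points of $\varphi$ almost surely carries no nodal length.}

\begin{theorem}[Wigman]
\label{thm:linear}
If $\varphi$ is even, bounded and of bounded variation, then as $n\to\infty$,
\begin{equation*}
\var(\length^\varphi(f_n))=\frac{\|\varphi\|_{L^2}^2}{128\pi}\log n
+O\left(\|\varphi\|_\infty^2+V(\varphi)^2\right).
\end{equation*}
\end{theorem}

\subsection{Discussion}

\subsubsection{The original proof}

The Kac--Rice formula expresses the variance through a two-point correlation
function. Wigman conditions the gradients on $f(x)=f(y)=0$ and, following
Berry, expands this function in the entries of the conditional covariance
matrix by means of a double integral transform. He then inserts two-term
asymptotics for the Legendre polynomials and their derivatives. The constant
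$\frac1{32}$ appears after the contributions of nine monomials have been added
up.

\subsubsection{Wiener chaos}

Later work rests on the chaos expansion of the length, which goes back to Kratz
and Le\'on~\cite{KL}. Rossi~\cite{Rossi} and Marinucci, Peccati, Rossi and
Wigman~\cite{MPRW} identified Berry's cancellation with the vanishing of the
second chaos, which follows from Green's formula. Nourdin, Peccati and
Rossi~\cite{NPR} obtained the planar variance asymptotics in this way. That
route requires the covariances among the six terms of the fourth chaos, and a
separate argument to bound the sum of all the higher chaoses.

On the sphere, Marinucci, Rossi and Wigman~\cite{MRW} showed that the centered
length is asymptotically a multiple of $\int(f^4-6f^2+3)$; their proof takes
Theorem~\ref{thm:main} as an input. More compact forms of the expansion were
found by Marinucci, Rossi and Todino~\cite{MRT} and by Stecconi and
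Todino~\cite{ST1}, who applied theirs to variance bounds on general
manifolds~\cite{ST2}. In Euclidean space, Gass~\cite{Gass} obtains the order of
the variance by a spectral method, treating each chaos coefficient as a single
multilinear form. His point of view is close to ours.

\subsection{On the proof of the main results}

We regard the two-point correlation function as a function of the
\emph{unconditioned} $3\times3$ covariance matrix $R$ between the value and
gradient at $x$ and those at $y$. Its Taylor term of degree $\ell$ is
$g_\ell(R\nabla)g_\ell$ for an explicit polynomial $g_\ell$. The quadratic term
integrates to exactly zero, so the leading term of the Legendre asymptotics is
all that we need. To that accuracy $R$ is described by a plane rotation, whose
angle grows linearly with $\theta$. Averaging over the angle turns
$g_4(R\nabla)$ into a multiple of the planar bi-Laplacian, and this gives the
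constant. No conditional covariance is computed, and no infinite expansion has
to be controlled.

The Kac--Rice framework, the choice of frames, and the separate treatment of
distances $O(1/n)$ follow~\cite{W2}. The use of Green's formula is taken
from~\cite{Rossi,MPRW,NPR}. Lemma~\ref{lem:Taylor} is a finite form of Mehler's
expansion, proved by Plackett's identity~\cite{Plackett}. The $g_\ell$ encode
the known chaos coefficients, and we compute them by averaging over directions,
as in~\cite{ST1}. Our contribution is the rotation argument of
Lemma~\ref{lem:rotation} and the way these ingredients are combined. No result
of the papers discussed above is assumed.

\subsection{Plan of the paper}

Section~\ref{sec:formula} writes the variance as a one-dimensional integral,
which is evaluated in section~\ref{sec:asymp}. Theorem~\ref{thm:linear} is
deduced in section~\ref{sec:linear}. The appendices prove the three standard
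facts that we use: the form of $R$, two estimates for the Legendre polynomials,
and the Kac--Rice formula.

\section{An integral formula for the variance}
\label{sec:formula}

\subsection{Covariance function}

By the addition theorem, $\E[f(x)f(y)]=P_n(\cos\theta)$, where $P_n$ is the
Legendre polynomial. We define the following functions of $\theta$:
\begin{equation*}
u=P_n(\cos\theta),\qquad v=-\frac{u'}{k},\qquad
w=\frac{v}{k\sin\theta},\qquad z=u+iv.
\end{equation*}
Legendre's equation then reads
\begin{equation}
\label{eq:ODE}
u'=-kv,\qquad v'=ku-v\cot\theta.
\end{equation}
The next lemma is classical, and is proved in Appendix~\ref{apx:Legendre}.

\begin{lemma}
\label{lem:Legendre}
There are real numbers $\beta_n$ such that
\begin{align}
\label{eq:near}
1-u^2&\gg\min(1,n^2\theta^2), && 0<\theta\le\frac\pi2,\\
\label{eq:far}
z&=\sqrt{\frac{2}{\pi n\sin\theta}}\;e^{i(m\theta+\beta_n)}
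\left(1+O\Big(\frac1{n\theta}\Big)\right), && \frac1n\le\theta\le\frac\pi2.
\end{align}
\end{lemma}

Let $x\ne\pm y$. At each of the two points we use the orthonormal frame
$e_1,e_2$, where $e_1$ is the velocity of the geodesic from $x$ to $y$, and
$e_2$ is a fixed unit normal to the plane of that geodesic. Then
\begin{equation*}
X=\Big(f(x),\frac{\sqrt2}{k}\nabla f(x)\Big),\qquad
Y=\Big(f(y),\frac{\sqrt2}{k}\nabla f(y)\Big)
\end{equation*}
are standard Gaussian vectors in $\R^3$, and (see Appendix~\ref{apx:cov})
\begin{equation}
\label{eq:R}
R:=\E[XY^t]=\begin{pmatrix}
u&-\sqrt2\,v&0\\ \sqrt2\,v&2u-2w\cos\theta&0\\ 0&0&2w
\end{pmatrix}.
\end{equation}

\subsection{Kac--Rice formula}

The two-point correlation function is
\begin{equation*}
K(\theta)=\frac{4}{2\pi\sqrt{1-u^2}}\,
\E\big[\,|X'|\,|Y'|\;\big|\;X_0=Y_0=0\,\big].
\end{equation*}
Under this conditioning the vectors stay centered and their variances do not
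increase. By Cauchy--Schwarz the expectation is at most $2$, and so by
\eqref{eq:near},
\begin{equation}
\label{eq:K bound}
K(\theta)\ll(1-u^2)^{-1/2}\ll1+\frac1{n\theta},\qquad 0<\theta\le\frac\pi2.
\end{equation}
The Kac--Rice formula (see Appendix~\ref{apx:KR}) states that for every bounded
Borel function $\varphi$,
\begin{equation}
\label{eq:KR}
\E[\length^\varphi]=\frac{k}{\sqrt8}\int\varphi(x)\,dx,\qquad
\E[(\length^\varphi)^2]=\frac{k^2}{8}\iint\varphi(x)\varphi(y)K(\theta)\,dx\,dy.
\end{equation}

\subsection{Removing the quadratic term}

Consider the centered random field
\begin{equation}
\label{eq:q}
q(x)=\frac{|X'|^2}{4}-\frac{X_0^2}{2}
=\frac{|\nabla f|^2-k^2f^2}{2k^2}=\frac{\divg(f\nabla f)}{2k^2}.
\end{equation}
Its covariance $Q(\theta)=\E[q(x)q(y)]$ is $O(1)$, because $X$ is standard
Gaussian. Since $q$ is a divergence, $\int q\,dx=0$, and therefore
$\iint Q(\theta)\,dx\,dy=0$. We set
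\begin{equation*}
H=K-1-Q.
\end{equation*}

\begin{proposition}
\label{prop:formula}
We have
\begin{equation}
\label{eq:var}
\var(\length(f_n))=\frac{k^2}8\iint H(\theta)\,dx\,dy
=2\pi^2k^2\int_0^{\pi/2}H(\theta)\sin\theta\,d\theta.
\end{equation}
\end{proposition}

\begin{proof}
The first equality follows from \eqref{eq:KR} with $\varphi=1$ and
$\iint Q=0$. For the second, the image of $dx\,dy$ under the distance is
$8\pi^2\sin\theta\,d\theta$, and $H(\pi-\theta)=H(\theta)$ because
$f(-y)=(-1)^nf(y)$.
\end{proof}

\section{Asymptotics for the variance}
\label{sec:asymp}

\subsection{Asymptotics for the two-point correlation function}

\begin{proposition}[Key Proposition]
\label{prop:key}
There are a constant $C\ge1$ and a trigonometric polynomial $\tau$ with mean
value $\frac1{256}$, both independent of $n$, such that for
$C/n\le\theta\le\pi/2$,
\begin{equation}
\label{eq:key}
H(\theta)=\frac{4\,\tau(m\theta+\beta_n)}{\pi^2n^2\sin^2\theta}
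+O\left(\frac1{n^3\theta^3}\right).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Proposition
\ref{prop:key}]
Let $n\ge C$. For $\theta\le C/n$ we have $H\ll1/(n\theta)$ by
\eqref{eq:K bound}, so this range contributes $O(1)$ to \eqref{eq:var}. The
error term in \eqref{eq:key} contributes
$\ll n^{-1}\int_{C/n}^\infty\theta^{-2}d\theta\ll1$. Thus
\begin{equation*}
\var(\length(f_n))=\frac{8k^2}{n^2}\int_{C/n}^{\pi/2}
\frac{\tau(m\theta+\beta_n)}{\sin\theta}\,d\theta+O(1).
\end{equation*}
Since $1/\sin\theta$ is monotone, integration by parts shows that each
nonconstant harmonic of $\tau$ contributes $\ll1/(m\sin(C/n))\ll1$ to the
integral. The constant term contributes $\frac1{256}\log n+O(1)$. As
$k^2/n^2=1+1/n$, the variance is $\frac8{256}\log n+O(1)$.
\end{proof}

The Key Proposition follows from two lemmas, in neither of which $n$ appears.
For any $3\times3$ matrix $R$ with $\|R\|<1$, let $p_R(\xi,\eta)$ be the density
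of a jointly Gaussian pair $(X,Y)$ of standard vectors in $\R^3$ with
$\E[XY^t]=R$. Let $\mu$ be the measure $2|\xi'|\,d\xi'$ on the plane
$\{\xi_0=0\}\subset\R^3$, and put
\begin{equation*}
F(R)=\iint p_R(\xi,\eta)\,d\mu(\xi)\,d\mu(\eta).
\end{equation*}
By the definition of $K$, we have $K(\theta)=F(R)$ whenever the matrix
\eqref{eq:R} has norm less than $1$.

\begin{lemma}
\label{lem:Taylor}
For $\|R\|\le\frac12$,
\begin{equation*}
F(R)=1+\cov\big(g_2(X),g_2(Y)\big)+g_4(R\nabla)g_4+O(\|R\|^6),
\end{equation*}
where
\begin{equation}
\label{eq:g2g4}
g_2(s)=\frac{|s'|^2}4-\frac{s_0^2}2,\qquad
g_4(s)=\frac{s_0^4}8-\frac{s_0^2|s'|^2}8-\frac{|s'|^4}{64}.
\end{equation}
\end{lemma}

For any complex number $z=u+iv$, let
\begin{equation*}
M_z=\begin{pmatrix}u&-v\\ v&u\end{pmatrix},\qquad
D=\begin{pmatrix}1&0\\0&\sqrt2\\0&0\end{pmatrix},\qquad
R_z=DM_zD^t.
\end{equation*}
Thus $R_z$ is the matrix \eqref{eq:R} with $w$ replaced by $0$.

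\begin{lemma}
\label{lem:rotation}
The quartic form $T(z)=g_4(R_z\nabla)g_4$ in the variables $u,v$ has mean value
$\frac1{256}$ on the circle $|z|=1$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:key}]
For $1/n\le\theta\le\pi/2$, the estimate \eqref{eq:far} gives
\begin{equation*}
\|R_z\|\ll(n\theta)^{-1/2},\qquad \|R-R_z\|\ll|w|\ll(n\theta)^{-3/2}.
\end{equation*}
Choose $C\ge1$ so that $\|R\|\le\frac12$ for $C/n\le\theta\le\pi/2$. By
\eqref{eq:q}, the covariance in Lemma~\ref{lem:Taylor} is $Q(\theta)$. Since
$g_4(R\nabla)g_4$ is a quartic form in the entries of $R$, we obtain
\begin{equation*}
H(\theta)=g_4(R\nabla)g_4+O\big((n\theta)^{-3}\big)
=T(z)+O\big((n\theta)^{-3}\big).
\end{equation*}
Substituting \eqref{eq:far} yields \eqref{eq:key} with
$\tau(\alpha)=T(e^{i\alpha})$, whose mean value is given by
Lemma~\ref{lem:rotation}.
\end{proof}

\subsection{Proofs of the auxiliary lemmas}

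\begin{proof}[Proof of Lemma \ref{lem:Taylor}]
The density $p_R$ and its derivatives in $R$ have Gaussian decay, locally
uniformly in $\|R\|<1$, so $F$ is smooth there. It is also even, since
$p_{-R}(\xi,\eta)=p_R(\xi,-\eta)$ and $\mu$ is symmetric. It remains to find its
homogeneous Taylor terms $F_\ell$ at $R=0$ for $\ell=0,2,4$.

The Fourier transform of $p_{tR}$ is
$\exp(-\frac12|a|^2-\frac12|b|^2-t\langle a,Rb\rangle)$, whence
\begin{equation*}
\partial_tp_{tR}=\langle\nabla_\xi,R\nabla_\eta\rangle\,p_{tR}.
\end{equation*}
Also $p_0(\xi,\eta)=\gamma(\xi)\gamma(\eta)$, with $\gamma$ the standard Gaussian
density on $\R^3$. Put $g(s)=\int\gamma(\xi+s)\,d\mu(\xi)$, and let $g_\ell$ be
its Taylor term of degree $\ell$, so that
$g_\ell(b)=\frac1{\ell!}\langle\nabla_s,b\rangle^\ell g(s)|_{s=0}$.
Differentiating $F(tR)$ at $t=0$, we get
\begin{equation*}
F_\ell(R)=\frac1{\ell!}\langle\nabla_s,R\nabla_r\rangle^\ell\,
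g(s)g(r)\Big|_{s=r=0}=g_\ell(R\nabla)g_\ell .
\end{equation*}

To compute $g$, let $N=(N_1,N_2)$ be standard Gaussian, and let
$\operatorname{av}_e$ denote the mean over unit vectors $e\in\R^2$. From
$|a|=\frac\pi2\operatorname{av}_e|\langle a,e\rangle|$ we obtain
\begin{equation*}
g(s)=\sqrt{2/\pi}\;e^{-s_0^2/2}\,\E|N-s'|
=e^{-s_0^2/2}\operatorname{av}_eG(\langle s',e\rangle),
\end{equation*}
where $G(t)=\sqrt{\pi/2}\;\E|N_1-t|$. The function $G$ is even, with $G(0)=1$ and
$G''(t)=e^{-t^2/2}$. Hence $G(t)=1+\frac{t^2}2-\frac{t^4}{24}+O(t^6)$. The means
of $\cos^2$ and $\cos^4$ are $\frac12$ and $\frac38$, so
\begin{equation*}
g(s)=e^{-s_0^2/2}\left(1+\frac{|s'|^2}4-\frac{|s'|^4}{64}+O(|s'|^6)\right).
\end{equation*}
This gives $g_0=1$ and \eqref{eq:g2g4}. Finally, write $g_2=\sum c_is_i^2$. As
$\cov(X_i^2,Y_j^2)=2R_{ij}^2$, we have
\begin{equation*}
g_2(R\nabla)g_2=2\sum_{i,j}c_ic_jR_{ij}^2=\cov\big(g_2(X),g_2(Y)\big).\qedhere
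\end{equation*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rotation}]
Let $h=g_4\circ D$, that is,
\begin{equation*}
h(a,b)=\frac{a^4}8-\frac{a^2b^2}4-\frac{b^4}{16}.
\end{equation*}
By the chain rule, $T(z)=h(M_zD^t\nabla)g_4=h(M_z\nabla)h$. As $z$ runs over the
unit circle, $M_z$ runs over the rotations of the plane. The average of the
polynomials $h\circ M_z$ is therefore $\bar h\cdot(a^2+b^2)^2$, where
\begin{equation*}
\bar h=\frac18\cdot\frac38-\frac14\cdot\frac18-\frac1{16}\cdot\frac38
=-\frac1{128}
\end{equation*}
is the mean of $h$ on the unit circle. Consequently the mean of $T$ is
\begin{equation*}
\bar h\cdot(\partial_a^2+\partial_b^2)^2h
=-\frac1{128}\left(3-2-\frac32\right)=\frac1{256}.\qedhere
\end{equation*}
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}
The bi-Laplacian commutes with rotations, so
$(\partial_a^2+\partial_b^2)^2h=64\bar h$, and the mean of $T$ is the square
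$(8\bar h)^2$. In degree two, the role of $h$ is played by
$g_2\circ D=\frac12(b^2-a^2)$. Its mean on the circle is zero, which is the local
form of Berry's cancellation.
\end{remark}

\section{Proof of Theorem \ref{thm:linear}}
\label{sec:linear}

In \eqref{eq:KR} write $K-1=Q+H$, and in the term containing $H$ use
$2\varphi(x)\varphi(y)=\varphi(x)^2+\varphi(y)^2-(\varphi(x)-\varphi(y))^2$. The
integral $\int H(\theta)\,dy$ does not depend on $x$, so \eqref{eq:var} gives
\begin{equation}
\label{eq:linear}
\begin{split}
\var(\length^\varphi)&=\frac{\|\varphi\|_{L^2}^2}{4\pi}\var(\length)
+\frac{k^2}8\,\E\Big[\Big(\int\varphi q\,dx\Big)^2\Big]\\
&\quad-\frac{k^2}{16}\iint(\varphi(x)-\varphi(y))^2H(\theta)\,dx\,dy.
\end{split}
\end{equation}
Theorem~\ref{thm:main} evaluates the first term. We bound the other two,
assuming first that $\varphi$ is smooth.

By \eqref{eq:q},
$\int\varphi q=-\frac1{2k^2}\int f\langle\nabla f,\nabla\varphi\rangle$. At each
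point, the random variable $f\langle\nabla f,\nabla\varphi\rangle$ has $L^2$ norm
$k|\nabla\varphi|/\sqrt2$. By Minkowski's inequality, the second term of
\eqref{eq:linear} is at most $V(\varphi)^2/64$.

Next, take a uniformly random geodesic segment of length $\theta$, with ends
$x,y$. Each of its points is uniformly distributed on $\sphere$, so the mean of
$|\varphi(x)-\varphi(y)|$ is at most $\theta V(\varphi)/4\pi$. By
\eqref{eq:K bound} and \eqref{eq:key}, $H\ll(n\theta)^{-2}$ on all of
$(0,\pi/2]$. Since $\varphi$ is even, the ranges $\theta<\pi/2$ and
$\theta>\pi/2$ contribute equally, and the third term is
\begin{equation*}
\ll k^2\|\varphi\|_\infty V(\varphi)\int_0^{\pi/2}
\frac{\theta\sin\theta}{n^2\theta^2}\,d\theta\ll\|\varphi\|_\infty V(\varphi).
\end{equation*}
This proves the theorem for smooth $\varphi$.

In general, average the rotations of $\varphi$ against a smooth nonnegative
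approximate identity on $SO(3)$. We get smooth even functions $\varphi_i$ with
$\|\varphi_i\|_\infty\le\|\varphi\|_\infty$ and $V(\varphi_i)\le V(\varphi)$,
which tend to $\varphi$ almost everywhere along a subsequence. For fixed $n$,
dominated convergence and \eqref{eq:KR} show that
$\var(\length^{\varphi_i})\to\var(\length^\varphi)$ and
$\|\varphi_i\|_{L^2}\to\|\varphi\|_{L^2}$. Hence the estimate passes to the
limit. \qed

\appendix

\section{The covariance matrix}
\label{apx:cov}

Let $e$ and $\tilde e$ be tangent vectors at $x$ and $y$. Differentiating
$P_n(\langle x,y\rangle)$ gives
\begin{gather*}
\E[\partial_ef(x)f(y)]=P_n'(\cos\theta)\langle e,y\rangle,\\
\E[\partial_ef(x)\,\partial_{\tilde e}f(y)]
=P_n''(\cos\theta)\langle e,y\rangle\langle x,\tilde e\rangle
+P_n'(\cos\theta)\langle e,\tilde e\rangle.
\end{gather*}
Taking $y=x$ and using $P_n(1)=1$, $P_n'(1)=k^2/2$, we see that $X$ is standard
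Gaussian. Index the entries of $R$ by $0,1,2$. The vector $e_2$ is orthogonal to
$x$, $y$ and both vectors $e_1$. Hence the last row and column of $R$ vanish,
except for $R_{22}=2P_n'(\cos\theta)/k^2=2w$. Along the geodesic, the values of
$f$ at times $s$ and $t$ have covariance $u(t-s)$. Therefore $R_{00}=u$,
$R_{01}=-R_{10}=\sqrt2\,u'/k$ and $R_{11}=-2u''/k^2$. By \eqref{eq:ODE}, this is
\eqref{eq:R}.

\section{Estimates for the Legendre polynomials}
\label{apx:Legendre}

\begin{proof}[Proof of \eqref{eq:near}]
By \eqref{eq:ODE} and $z(0)=1$,
\begin{equation*}
1-u^2-v^2=2\int_0^\theta v(t)^2\cot t\,dt,\qquad
v\sin\theta=k\int_0^\theta u(t)\sin t\,dt.
\end{equation*}
The first identity gives $|v|\le1$ on $[0,\pi/2]$, so $u\ge1-k\theta\ge\frac12$
for $\theta\le\frac1{2k}$. In that range the second identity gives
$v\ge\frac k2\tan\frac\theta2\ge\frac{k\theta}4$. Inserting this into the first
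identity, we get $1-u^2\gg k^2\min(\theta,\frac1{2k})^2$ on $(0,\pi/2]$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:far}]
This is Laplace's formula together with its derivative, and we use the usual
Liouville transformation (cf.~\cite[Chapter 8]{Szego}). By \eqref{eq:ODE}, the
function $U=u\sqrt{\sin\theta}$ satisfies
$U''+\big(m^2+\frac1{4\sin^2\theta}\big)U=0$. Hence $\zeta=U-iU'/m$ does not
vanish on $(0,\pi)$, and
\begin{equation*}
\zeta'=im\zeta+\frac{iU}{4m\sin^2\theta},\qquad\text{so that}\qquad
\Big|\frac{\zeta'}{\zeta}-im\Big|\le\frac1{4m\sin^2\theta}.
\end{equation*}
Integrating, we obtain for $1/n\le\theta\le\pi/2$
\begin{equation*}
\zeta(\theta)=\zeta(\pi/2)\,e^{im(\theta-\pi/2)}
\left(1+O\Big(\frac1{n\theta}\Big)\right).
\end{equation*}
The number $|\zeta(\pi/2)|$ equals $|P_n(0)|$ for even $n$, and
$|P_n'(0)|/m=\frac nm|P_{n-1}(0)|$ for odd $n$. Since
$|P_{2j}(0)|=4^{-j}\binom{2j}j$, Stirling's formula shows that it is
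$\sqrt{2/(\pi n)}\,(1+O(1/n))$ in both cases. It remains to note that
\begin{equation*}
u=\frac{\operatorname{Re}\zeta}{\sqrt{\sin\theta}},\qquad
v=\frac mk\cdot\frac{\operatorname{Im}\zeta}{\sqrt{\sin\theta}}
+\frac{u\cot\theta}{2k},
\end{equation*}
whence $z\sqrt{\sin\theta}=\zeta\cdot\big(1+O(1/(n\theta))\big)$.
\end{proof}

\section{The Kac--Rice formula}
\label{apx:KR}

We prove \eqref{eq:KR} by the standard approximation argument
(cf.~\cite{RW,W1}). After polarization, both formulas are identities between
finite measures, so we may assume that $\varphi$ is continuous. By the co-area
formula,
\begin{equation*}
\length_\epsilon:=\frac1{2\epsilon}\int_{|f|<\epsilon}\varphi\,|\nabla f|\,dx
=\frac1{2\epsilon}\int_{-\epsilon}^\epsilon\Big(\int_{f=t}\varphi\Big)dt.
\end{equation*}
On a great circle $f$ is a trigonometric polynomial of degree at most $n$. By
Crofton's formula, every regular level curve therefore has length at most
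$2\pi n$, and $|\length_\epsilon|\le2\pi n\|\varphi\|_\infty$. Since the $\psi_j$
have no common zero, the parametric form of Sard's theorem shows that $0$ is
almost surely a regular value of $f$. Thus $\length_\epsilon\to\length^\varphi$
as $\epsilon\to0$, almost surely and in $L^2$.

The first formula of \eqref{eq:KR} follows, because $f(x)$ is standard Gaussian
and independent of $\nabla f(x)$, and $\E|\nabla f(x)|=k\sqrt\pi/2$. For the
second, let $\rho$ be the density of $(X_0,Y_0)$, and for $t\in\R^2$ put
\begin{equation*}
K(\theta;t)=4\rho(t)\,\E\big[\,|X'|\,|Y'|\;\big|\;(X_0,Y_0)=t\,\big].
\end{equation*}
This is continuous in $t$, with $K(\theta;0)=K(\theta)$, and
\begin{equation*}
\E[\length_\epsilon^2]=\frac{k^2}8\iint\varphi(x)\varphi(y)
\Big(\frac1{4\epsilon^2}\int_{[-\epsilon,\epsilon]^2}K(\theta;t)\,dt\Big)dx\,dy.
\end{equation*}
Write $(X_0,Y_0)=AN$, with $A$ an invertible matrix and $N$ standard Gaussian in
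$\R^2$, and let $\nu=A^{-1}t$. Given $N=\nu$, each coordinate of $X'$ and $Y'$
has variance at most $1$ and mean at most $|\nu|$ in absolute value. Hence
\begin{equation*}
K(\theta;t)\ll\frac{(1+|\nu|^2)\,e^{-|\nu|^2/2}}{\sqrt{1-u^2}}
\ll\frac1{\sqrt{1-u^2}}.
\end{equation*}
By \eqref{eq:near} and the symmetry $\theta\mapsto\pi-\theta$, the right side is
integrable on $\sphere\times\sphere$. Dominated convergence completes the proof.

\end{document}
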